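\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}
\begin{center}
\LARGE {\bf Optimal Bounds on Gravitational Baryogenesis\\ in Anisotropic Universes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm
\begin{center}
{\bf Abstract}
\end{center}
Anisotropy has been proposed as a way to enhance gravitational baryogenesis and so to avoid its gravitino problem. We study both questions for Bianchi types I--VIII, with a finite rate of baryon number violation. For interacting perfect fluids we prove that anisotropy enhances the asymmetry whenever the isotropic asymmetry keeps one sign, and we find the exact value at which the enhancement saturates. A closed-form solution shows that otherwise shear can cancel the asymmetry or reverse it. Our main result is an upper bound, with the best possible constant, on the ratio of the baryon yield to the thermal gravitino yield. It holds for any anisotropy, any entropy production and any time dependent equation of state with $|\omega|\le1$. It follows that, in the minimal supersymmetric plasma, a Planck-scale cutoff cannot give the observed asymmetry within the standard gravitino limit unless the expansion rate becomes comparable to the temperature.

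\newpage

\section{Introduction}
Particles and antiparticles enter the laws of physics almost symmetrically, but they do not appear symmetrically in the sky. The diffuse $\gamma$ ray background leaves no room for large domains of antimatter \cite{CDG}, and the microwave background fixes the ratio of baryon number to entropy at $Y_B\simeq8.7\times10^{-11}$ \cite{Planck}. According to Sakharov \cite{Sak}, a dynamical explanation of this number requires
\begin{enumerate}
\item reactions which change the baryon number,
\item violation of C and CP,
\item an epoch out of thermal equilibrium.
\end{enumerate}
The third condition can be avoided when a time dependent background breaks CPT \cite{CK}. Davoudiasl et al.\ \cite{DKKMS} used the Ricci scalar $R$ as this background. Their mechanism needs high temperatures, at which supergravity overproduces gravitinos. They argued that a component with $\omega>1/3$, possibly helped by late entropy production, removes this difficulty even when the cutoff is the Planck mass.

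Sadjadi \cite{Sad} allowed $\omega$ to depend on time. Saaidi and Hossienkhani \cite{SH} extended his model to the Bianchi type I metric. They evaluated $\dot R$ at a fixed decoupling temperature and concluded that shear raises the asymmetry above its Friedmann--Robertson--Walker (FRW) value. Fukushima, Mizuno and Maeda \cite{FMM} included the shift of the decoupling temperature and asked whether the enhancement can solve the gravitino problem. They found that a large shear widens the allowed parameter region, but that the model of anisotropic inflation which they examined does not supply enough. Other sources of anisotropy were left open. A tilted model has recently been constrained in \cite{Kho}.

In isotropic backgrounds, sudden decoupling has been replaced by rate equations in \cite{MS}, \cite{MSX}, \cite{Man1}. It is also known from thermal leptogenesis that faster expansion weakens washout \cite{CS}. Mandel has estimated the yield of an oscillating bias by integration by parts \cite{Man2}, a device which we also use. He has also found a sharp bound for a bias proportional to the entropy production, with the reaction history held fixed \cite{Man3}.

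In this paper the geometry, the thermal history and the reaction history all vary together. In Section 3 we prove the enhancement claimed in \cite{SH} for finite reaction rates and Bianchi types I--VIII, under a sign condition. We find its least upper bound and show that it can fail without that condition. In Section 4 we derive an optimal inequality between the baryon and gravitino yields. It answers the question of \cite{FMM} for every source of anisotropy in this class of space times, and it also applies to the scenario with $\omega>1/3$ of \cite{DKKMS}.

\section{Preliminary}
We consider an expanding homogeneous space time of any Bianchi type other than IX,
\begin{equation}\label{metric}
ds^2=-dt^2+g_{ij}(t)\,e^ie^j ,
\end{equation}
where $e^i$ are the invariant one-forms. The mean scale factor is $a=(\det g_{ij})^{1/6}$, the expansion is $\theta=3H=3\dot a/a>0$, and the shear scalar is $\sigma^2=\frac12\sigma_{ij}\sigma^{ij}$. Let $\rho$ be the total energy density and $p=\omega\rho$ the mean of the three principal pressures. Anisotropic stresses are allowed. The constraint and the trace of the Einstein equations are
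\begin{equation}\label{fried}
3H^2=\frac{\rho}{M_p^2}+X,\qquad X=\sigma^2-\frac12\,{}^{(3)}\!R ,
\end{equation}
\begin{equation}\label{trace}
R=\frac{(1-3\omega)\rho}{M_p^2},
\end{equation}
where $M_p=2.4\times10^{18}$ GeV is the reduced Planck mass. The spatial curvature ${}^{(3)}\!R$ is non-positive in all these types \cite{Wald}, so $X\ge0$. If $\rho\ge0$ and $|\omega|\le1$, as the dominant energy condition requires, we get
\begin{equation}\label{range}
-2(3H^2-X)\le R\le4(3H^2-X).
\end{equation}

Part of the matter is a plasma at rest in the coordinates (\ref{metric}). It has temperature $T$, entropy density $s=2\pi^2g_*T^3/45$ and energy density
\begin{equation}\label{rad}
\rho_R=3M_p^2h^2T^4,\qquad h^2=\frac{\pi^2g_*}{90M_p^2},
\end{equation}
with $g_*$ constant. Its $B-L$ current $J^\mu$ has the interaction \cite{DKKMS}
\begin{equation}\label{int}
\pm\frac{1}{M_*^2}\int d^4x\sqrt{-g}\,(\partial_\mu R)J^\mu .
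\end{equation}
We choose the sign so that the induced chemical potential is $\mu=-\dot R/M_*^2$. The other choice reverses every asymmetry below. The $B-L$ density $q$ obeys the usual relaxation equation (see, e.g., \cite{MSX})
\begin{equation}\label{boltz}
\dot q+3Hq=-\Gamma_B\Big(q-\chi\,s\,\frac{\mu}{T}\Big),\qquad q(t_i)=0 .
\end{equation}
Here $\chi>0$ is a constant susceptibility, $\Gamma_B(T)\ge0$ is the rate of $B-L$ violation, and $t_i$ is the beginning of the thermal era. An operator of dimension $4+n$, with $n\ge1$, gives
\begin{equation}\label{power}
\Gamma_B=\frac{T^{2n+1}}{M_B^{2n}} .
\end{equation}
Eqs.~(\ref{fried}), (\ref{trace}) and (\ref{boltz}) define our model. Thus we follow one slowly relaxing charge, and we work to first order in $M_*^{-2}$ as in \cite{DKKMS}, \cite{SH}, \cite{FMM}. The back reaction of (\ref{int}) on the metric, which is studied in \cite{AD}, \cite{PFM}, is not included.

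Let $t_f$ be the final time and $S=a^3s$. We define
\begin{equation}\label{defs}
\xi=\frac{\Gamma_B}{T},\qquad Q(t)=\exp\Big(-\int_t^{t_f}\Gamma_B\,dt'\Big),\qquad \Delta(t)=\frac{S(t)}{S(t_f)} ,
\end{equation}
so that $Q$ measures washout and $\Delta$ measures dilution. Multiplying Eq.~(\ref{boltz}) by $a^3Q$ and integrating, we obtain the final value of $q/s$,
\begin{equation}\label{Y}
Y=-\frac{\chi}{M_*^2}\int_{t_i}^{t_f}\xi\,Q\,\Delta\,\dot R\,dt .
\end{equation}
All functions are taken to be continuous and piecewise $C^1$. When we put $t_f=\infty$, we assume that $T\to0$ and $\xi\to0$, that $\int\Gamma_Bdt$ converges, and that $S$ has a finite positive limit.

\section{Perfect Fluids with Interaction}
We begin with the matter model of \cite{Sad}, \cite{SH}. It consists of two comoving perfect fluids, $p_d=\gamma_d\rho_d$ and $p_m=\gamma_m\rho_m$, of which the second is the plasma. They exchange energy at the rate $\theta(\lambda_1\rho_d+\lambda_2\rho_m)$. In this section the $\gamma$'s and $\lambda$'s are constants or given functions of $N=\ln(a/a_i)$. With a prime for $d/dN$, the balance equations read
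\begin{eqnarray}
\rho_d'&=&-3(1+\gamma_d)\rho_d+3(\lambda_1\rho_d+\lambda_2\rho_m),\label{fl1}\\
\rho_m'&=&-3(1+\gamma_m)\rho_m-3(\lambda_1\rho_d+\lambda_2\rho_m).\label{fl2}
\end{eqnarray}
The geometry has dropped out. For given initial densities, $\rho$, $T$, $\Gamma_B$ and, by Eq.~(\ref{trace}), $R$ are therefore the same functions of $N$ in all the space times (\ref{metric}). We compare these space times at a common final value $N_f\le\infty$. In terms of $y=a^3q/S(t_f)$, Eq.~(\ref{boltz}) becomes
\begin{equation}\label{yeq}
y'=-\frac{\Gamma_B}{H}\,y+j(N),\qquad j=-\frac{\chi}{M_*^2}\,\xi\,\Delta\,R' ,
\end{equation}
with $y(0)=0$ and $Y=y(N_f)$. We assume that $\Gamma_B>0$ and that $j$ is integrable and not identically zero.

The source $j$ contains neither shear nor spatial curvature. Anisotropy increases $|\dot R|$, but it shortens the time available by the same factor. It acts only through the washout term.

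Take two expansion rates $H_1(N)\le H_2(N)$, with solutions $y_1$ and $y_2$. Subtracting the two copies of Eq.~(\ref{yeq}) and integrating gives
\begin{equation}\label{diff}
y_2(N)-y_1(N)=\int_0^N\Gamma_B\Big(\frac1{H_1}-\frac1{H_2}\Big)\,y_1\,
\exp\Big(-\int_{\tilde N}^{N}\frac{\Gamma_B}{H_2}\Big)\,d\tilde N .
\end{equation}
Hence $y_1\ge0$ implies $y_2\ge y_1$.

Suppose now that the flat FRW solution satisfies $y_{\rm FRW}\ge0$ at all times. By Eq.~(\ref{fried}) we have $H\ge H_{\rm FRW}$, so $y\ge y_{\rm FRW}\ge0$. We may then use Eq.~(\ref{diff}) again, with $H_1=H$ and $1/H_2=0$. The two steps give
\begin{equation}\label{comp}
Y_{\rm FRW}\le Y<Y_\infty\equiv\int_0^{N_f}j\,dN .
\end{equation}
In type I we have $X=\sigma_i^2e^{-6N}$. Eq.~(\ref{diff}), applied to two values of $\sigma_i$, shows that $Y$ increases strictly with $\sigma_i$. Moreover $Y=\int jQ\,dN$, and $\Gamma_B/H$ is dominated by the integrable function $\Gamma_B/H_{\rm FRW}$. By dominated convergence, $Y$ is continuous in $\sigma_i$ and tends to $Y_\infty$ as $\sigma_i\to\infty$. The case $y_{\rm FRW}\le0$ follows by changing signs. We have shown the following.

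\medskip
{\it If the asymmetry of the flat FRW model never changes sign, then $|Y_{\rm FRW}|\le|Y|<|Y_\infty|$ in every Bianchi I--VIII model with the same matter. In type I, each value in this interval is taken for exactly one initial shear $\sigma_i\ge0$.}
\medskip

The hypothesis holds whenever $R$ is monotonic. For $\gamma_m=1/3$ and constant $\gamma_d\neq1/3$, it is enough that $\rho_d$ be monotonic. The estimate of \cite{SH} is proportional to $\sqrt{\rho+M_p^2\sigma^2}$ and grows without limit, whereas the true asymmetry saturates.

\subsection{Radiation Dominant}
A real plasma is viscous, and the anisotropy may be supported by magnetic fields or by free streaming massless particles. Then $T(N)$ depends on the geometry and need not be monotonic. We show that the upper bound survives.

We take $t_f=\infty$ and assume only that $\dot S\ge0$ and that the trace of the energy momentum tensor is the equilibrium trace of the plasma. Thus $R=R(T)$, and we take this function to be increasing. Put
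\begin{equation}\label{Phi}
\Phi(T)=\frac{\chi}{M_*^2}\int_0^T\xi(\tilde T)\,\frac{dR}{d\tilde T}\,d\tilde T,\qquad P=Q\Delta .
\end{equation}
Eq.~(\ref{Y}) is $Y=-\int P\,\dot\Phi\,dt$, and an integration by parts gives
\begin{equation}\label{avg}
Y=P(t_i)\,\Phi(T_i)+\int_{t_i}^\infty\Phi(T(t))\,\dot P\,dt .
\end{equation}
The function $P$ is non-negative and increases to $1$. So $Y$ is an average of $\Phi$ over the thermal history. If $T_m$ is the highest temperature reached, we obtain
\begin{equation}\label{ceil}
0\le Y\le\Phi(T_m)
\end{equation}
for every geometry. The bound is optimal, because $\Phi(T_i)$ is the limit $Y_\infty$ for a perfect fluid in type I.

For example, the trace anomaly gives a small and nearly constant $\beta=1-3\gamma_m>0$ \cite{DKKMS}. Here and below we work to leading order in $\beta$, keeping it only in $R$. Then $R=3\beta h^2T^4$, and with the rate (\ref{power}) the bound is
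\begin{equation}\label{ceil2}
Y\le\frac{6\chi\beta h^2}{n+2}\,\frac{T_m^{2n+4}}{M_*^2M_B^{2n}} .
\end{equation}

\subsection{Baryogenesis without Interaction}
We now solve one case exactly, and find that the sign condition cannot be dropped. Take type I with $\lambda_1=\lambda_2=0$, a perfect plasma with anomaly $\beta$, a stiff fluid $\gamma_d=1$, and $n=1$. The last choice corresponds to the operator which gives Majorana masses to neutrinos. It was noted in \cite{DKKMS} that the decoupling estimate fails for $n=1$ in a stiff era, since $\Gamma_B/H$ is then constant.

Write $\rho_d=\rho_RT^2/T_R^2$ and $M_p^2\sigma^2=\rho_RT^2/T_\sigma^2$, with constants $T_R$ and $T_\sigma$. Then
\begin{equation}\label{HR}
H=hT^2\sqrt{1+\frac{T^2}{T_s^2}},\qquad R=3h^2\Big(\beta T^4-\frac{2T^6}{T_R^2}\Big),
\end{equation}
where $T_s^{-2}=T_R^{-2}+T_\sigma^{-2}$. Let $T_D=hM_B^2$ be the temperature at which $\Gamma_B=H$ in a pure radiation FRW universe, and let $\kappa=T_s/T_D$. With $T=T_s\sinh v$ and $dt=-dT/(HT)$ we find $Q=e^{-\kappa v}$. Eq.~(\ref{Y}) becomes
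\begin{equation}\label{Yint}
Y=\frac{3\chi h^3}{M_*^2T_D}\int_{T=0}^{T=T_i}e^{-\kappa v}\Big[\frac{2\beta}{3}\,d(T^6)-\frac{3}{2T_R^2}\,d(T^8)\Big].
\end{equation}
For $T_i\to\infty$ we need the integrals
\begin{equation}
J_l=\kappa\int_0^\infty e^{-\kappa v}\sinh^lv\,dv,\qquad\kappa>l ,
\end{equation}
which equal $\int_0^\infty e^{-\kappa v}d(\sinh^lv)$ when $l>0$. We use
\[
\frac{d^2}{dv^2}\sinh^lv=l^2\sinh^lv+l(l-1)\sinh^{l-2}v
\]
and integrate by parts twice. This gives $(\kappa^2-l^2)J_l=l(l-1)J_{l-2}$ for $l\ge2$. Since $J_0=1$, for even $l$ we have
\begin{equation}\label{Jl}
T_s^lJ_l=\frac{l!\;T_D^l}{\prod_{k=1}^{l/2}(1-4k^2/\kappa^2)} .
\end{equation}
Let $z_d=T_D^2/T_R^2$ and $z_\sigma=T_D^2/T_\sigma^2$. These are the ratios of the stiff and shear energy densities to $\rho_R$ at $T_D$, and their sum is $z=z_d+z_\sigma=\kappa^{-2}$. Substituting Eq.~(\ref{Jl}) into Eq.~(\ref{Yint}), we arrive at
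\begin{equation}\label{closed}
Y=\frac{1440\,\chi h^3T_D^5}{M_*^2\,(1-4z)(1-16z)(1-36z)}\left[\beta-\frac{126\,z_d}{1-64z}\right].
\end{equation}
This holds for $z<1/64$, and for $z<1/36$ when the stiff fluid is absent.

Without the stiff fluid the enhancement is
\begin{equation}\label{enh}
\frac{Y}{Y_{\rm FRW}}=\frac1{(1-4z_\sigma)(1-16z_\sigma)(1-36z_\sigma)} .
\end{equation}
At $z_\sigma=0.01$ this factor is $1.94$, while evaluating $\dot R$ at fixed $T_D$ gives only $\sqrt{1+z_\sigma}=1.005$. For $z_\sigma\ge1/36$ the integral (\ref{Yint}) is controlled by its upper limit, so the asymmetry depends on $T_i$ even if $\Gamma_B>H$ initially.

With a stiff fluid such that $0<z_d<(64+126/\beta)^{-1}$, Eq.~(\ref{closed}) is positive at zero shear. It vanishes at
\begin{equation}\label{zero}
z_\sigma=\frac1{64}\Big(1-\frac{126z_d}{\beta}\Big)-z_d ,
\end{equation}
and it is negative between this value and $z=1/64$. The integral (\ref{Yint}) converges to (\ref{closed}) and is continuous in $z_\sigma$, so it also has a zero for every large enough finite $T_i$. Thus {\it a shear carrying less than two percent of the energy at $T_D$ can remove the asymmetry or reverse its sign.}

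\section{Gravitational Baryogenesis and Gravitino Production in Anisotropic Universes}
We now drop the fluid model. Besides the plasma, the universe may contain any fluids and fields, with any mutual interaction and any anisotropic stress. This includes the massive scalar of \cite{Sad}, \cite{SH} and the inflaton and vector field of \cite{FMM}. We take $t_f=\infty$ and assume, for $t\ge t_i$,
\begin{equation}\label{hyp}
|p|\le\rho,\qquad \dot S\ge0,\qquad H\le\varepsilon T .
\end{equation}
The last inequality defines the constant $\varepsilon$. The derivation is valid for any $\varepsilon$, but the plasma can stay thermal only if $\varepsilon\ll1$.

In supergravity, collisions in the plasma produce gravitinos at a rate proportional to $T^6/M_p^2$ per unit volume \cite{BBB}, \cite{PS}. For an abundance far below equilibrium we write
\begin{equation}\label{grav}
\dot n_{3/2}+3Hn_{3/2}=C\,\frac{sT^3}{M_p^2},\qquad
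Y_{3/2}=\frac{C}{M_p^2}\int_{t_i}^\infty\Delta\,T^3dt ,
\end{equation}
where $Y_{3/2}$ is the final value of $n_{3/2}/s$, gravitino decays being ignored. The upper bounds below remain true if $C$ is only a lower bound on the coefficient, or if gravitinos have other sources as well.

The first step is to show that $Y_{3/2}$ controls the whole thermal history. Since $S\propto(aT)^3$, the conditions (\ref{hyp}) limit the speed of cooling,
\begin{equation}\label{cool}
-\dot T\le HT\le\varepsilon T^2 .
\end{equation}
Define
\begin{equation}
F(t)=\Delta(t)T^2(t)+\int_t^\infty T^2\dot\Delta\,dt' ,
\end{equation}
in which both terms are non-negative. Integrating by parts and using Eqs.~(\ref{cool}) and (\ref{grav}), we get for every $t\ge t_i$
\begin{equation}\label{L}
F(t)=-2\int_t^\infty\Delta\,T\dot T\,dt'\le2\varepsilon\int_{t_i}^\infty\Delta\,T^3dt'
=\frac{2\varepsilon M_p^2}{C}\,Y_{3/2}\equiv L .
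\end{equation}

The second step is to remove $\dot R$ from Eq.~(\ref{Y}), because it contains $\dot\omega$, on which we have no bound. Put $u=\xi Q$, and write $f_\pm=\max(\pm f,0)$ for any function $f$. Since $u\to0$, the total rise of $u$, counted from zero, equals its total fall,
\begin{equation}\label{U}
U\equiv u(t_i)+\int_{t_i}^\infty\dot u_+\,dt=\int_{t_i}^\infty\dot u_-\,dt .
\end{equation}
We show below that $U$ is finite in the cases of interest. Suppose that
\begin{equation}\label{r}
-r_1T^2\le R\le r_2T^2
\end{equation}
with constants $r_1,r_2\ge0$. Then $u\Delta R\to0$ at late times, and Eq.~(\ref{Y}) gives
\begin{equation}\label{parts}
\frac{M_*^2}{\chi}\,Y=(u\Delta R)(t_i)+\int_{t_i}^\infty R\,(\Delta\dot u_++u\dot\Delta)\,dt-\int_{t_i}^\infty R\,\Delta\dot u_-\,dt .
\end{equation}
The weights $u\Delta$, $\Delta\dot u_++u\dot\Delta$ and $\Delta\dot u_-$ are non-negative. Therefore
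\begin{equation}\label{two}
-r_1I_1-r_2I_2\le\frac{M_*^2}{\chi}\,Y\le r_2I_1+r_1I_2 ,
\end{equation}
where
\begin{equation}
I_1=(u\Delta T^2)(t_i)+\int_{t_i}^\infty T^2(\Delta\dot u_++u\dot\Delta)\,dt,\qquad
I_2=\int_{t_i}^\infty T^2\Delta\dot u_-\,dt .
\end{equation}
From $\Delta T^2\le F\le L$ we have $I_2\le UL$. In the last term of $I_1$ we insert $u(t)\le u(t_i)+\int_{t_i}^t\dot u_+dt'$ and exchange the order of the integrations. The terms then combine into $F$,
\begin{equation}
I_1\le u(t_i)F(t_i)+\int_{t_i}^\infty\dot u_+F\,dt\le UL .
\end{equation}
Substituting into Eq.~(\ref{two}), we obtain
\begin{equation}\label{master}
|Y|\le\frac{2\chi}{C}\,\varepsilon\,U\,(r_1+r_2)\,\frac{M_p^2}{M_*^2}\,Y_{3/2}.
\end{equation}

The third step is to estimate $U$. Since $\dot Q=\Gamma_BQ\ge0$, we have $\dot u\ge Q\dot\xi$, and so
\begin{equation}\label{Ub}
U\le\int_{t_i}^\infty Q\,\dot\xi_-\,dt .
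\end{equation}
Suppose first that $\xi$ has a single peak, of height $\xi_m$. By this we mean that it is non-decreasing up to some time, possibly $t_i$, and non-increasing afterwards. Then $Q\le1$ gives $U\le\xi_m$.

For the rate (\ref{power}) no condition on the shape of the history is needed. In this case $\dot\xi=2n\xi\dot T/T$, and Eq.~(\ref{cool}) gives $\dot\xi_-\le2n\varepsilon\Gamma_B$. Hence
\begin{equation}\label{Upow}
U\le2n\varepsilon\int_{t_i}^\infty\dot Q\,dt\le2n\varepsilon .
\end{equation}

Finally, by Eq.~(\ref{range}) and $X\ge0$, we may take $r_1=6\varepsilon^2$ and $r_2=12\varepsilon^2$. This gives our main result.

\medskip
{\it In every expanding Bianchi I--VIII universe which satisfies (\ref{hyp}), and in which $\Gamma_B/T$ has a single peak of height $\xi_m$,}
\begin{equation}\label{main}
|Y|\le36\,\frac{\chi}{C}\,\xi_m\,\varepsilon^3\,\frac{M_p^2}{M_*^2}\,Y_{3/2}.
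\end{equation}
{\it For the rate (\ref{power}), with any $M_B$ and any number of reheating stages, the conditions (\ref{hyp}) alone imply}
\begin{equation}\label{main2}
|Y|\le72\,n\,\frac{\chi}{C}\,\varepsilon^4\,\frac{M_p^2}{M_*^2}\,Y_{3/2}.
\end{equation}

The shear, the reheating temperature, the amount of dilution and $\dot\omega$ do not appear in these bounds. In particular, the term of $\dot R$ proportional to the scalar mass, found in \cite{Sad}, \cite{SH}, cannot be used to exceed them.

For constant $\omega$ in FRW, the scaling $(H/T)^4$ can be guessed by dividing the estimates (13) and (15) of \cite{DKKMS}. Eq.~(\ref{main2}) shows that no other history improves on it.

Anisotropy can only tighten the bounds. Eq.~(\ref{r}) was needed only at times when $\Gamma_B\neq0$. If $X\ge3(1-\Omega)H^2$ at those times, Eq.~(\ref{range}) shows that the right-hand sides are multiplied by $\Omega\le1$. This is consistent with Section 3, where we fixed the matter content and let $H$ grow with the shear.

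\subsection{Optimality of the Bound}
We show that the number $36$ in Eq.~(\ref{main}) cannot be lowered, for any given $\varepsilon$ and $\xi_m$. Take a flat FRW universe with radiation ($\beta=0$) and a second fluid, without interaction. Then $\Delta=1$ and $T=T_ie^{-N}$. For small $\delta>0$ choose $hT_i=\varepsilon\delta$ and $N_1=\ln(1/\delta)$. Let $\gamma_d(N)$ interpolate linearly between the values
\begin{equation}
\begin{array}{c|cccccc}
N&0&\delta&2\delta&3\delta&N_1&N_1+\delta\\ \hline
\gamma_d&-1&1&1&-1/3&-1/3&1
\end{array}
\end{equation}
and equal $1$ afterwards. Let $\xi=\xi_m$ for $N\le\delta$, let it fall linearly to zero at $N=2\delta$, and let it vanish afterwards.

Write $\rho_d=3M_p^2\varepsilon^2T^2b(N)$, with $b(0)=e^{-4\delta}$. Then
\begin{equation}\label{ex}
\frac{b'}{b}=-(1+3\gamma_d),\qquad H^2=\varepsilon^2T^2\big(b+\delta^2e^{-2N}\big),\qquad R=3\varepsilon^2T^2b\,(1-3\gamma_d).
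\end{equation}
The function $b$ can grow only for $N<\delta$, and by at most a factor $e^{2\delta}$. Thus $H^2\le\varepsilon^2T^2(e^{-2\delta}+\delta^2)\le\varepsilon^2T^2$, and the conditions (\ref{hyp}) hold. Also $b=1+O(\delta)$ up to $N=N_1+\delta$.

On $[0,2\delta]$ we have $Q=1+O(\delta)$. The ratio $R/(\varepsilon^2T_i^2)$ goes from $12+O(\delta)$ to $-6+O(\delta)$ on $[0,\delta]$, with uniformly bounded total variation. On $[\delta,2\delta]$ its variation is $O(\delta)$. Eq.~(\ref{Y}) therefore gives
\begin{equation}\label{exY}
Y=18\,\chi\,\xi_m\frac{\varepsilon^2T_i^2}{M_*^2}\,\big(1+O(\delta)\big).
\end{equation}

For the gravitinos, the period $N\le N_1+\delta$ contributes $(T_i^2/2\varepsilon)(1+O(\delta))$ to $\int T^3dt$. It ends at a temperature $T_1\simeq\delta T_i$. Afterwards $H$ has the form (\ref{HR}), and $H(T_1)\simeq\varepsilon T_1$ fixes $T_s\simeq hT_1^2/\varepsilon$. The remaining contribution is
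\begin{equation}\label{tail}
\frac{T_s}{h}\,{\rm arsinh}\frac{T_1}{T_s}=\frac{T_i^2}{\varepsilon}\,O\Big(\delta^2\ln\frac1\delta\Big).
\end{equation}
Hence
\begin{equation}\label{exG}
Y_{3/2}=\frac{CT_i^2}{2\varepsilon M_p^2}\,\big(1+O(\delta)\big).
\end{equation}
The ratio of (\ref{exY}) to (\ref{exG}) tends to the coefficient in Eq.~(\ref{main}) as $\delta\to0$. So {\it the constant in (\ref{main}) is optimal within the model, and it is approached by isotropic universes.}

We do not claim that the constant in Eq.~(\ref{main2}) is optimal, but the power of $\varepsilon$ is. To see this, repeat the construction with $\gamma_d=-1/3$ on all of $[0,N_1]$, and use the rate (\ref{power}) with $\xi(T_i)=2n\varepsilon$. By Eq.~(\ref{tail}) the washout after $N_1$ vanishes as $\delta\to0$. The relative contribution of the source in that period vanishes too, since $\xi R$ has fallen by a factor of order $\delta^{2n+2}$. In the limit we have $R=6\varepsilon^2T^2$ and $Q=e^{-\xi/2n\varepsilon}\ge e^{-1}$, so
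\begin{equation}
Y\ge\frac{12\,n}{e\,(n+1)}\,\frac{\chi\,\varepsilon^3T_i^2}{M_*^2}.
\end{equation}
By Eq.~(\ref{exG}), this is the fraction $1/[3e(n+1)]$ of the bound (\ref{main2}), for every $\varepsilon$.

\subsection{The Minimal Supersymmetric Plasma}
We now insert numbers. For the minimal supersymmetric standard model $g_*=228.75$, so $s=100.3\,T^3$.

A chiral multiplet of unit charge contributes $T^2/2$ to the susceptibility. The sums over all multiplets of $(B-L)^2$, of $B-L$ times hypercharge, and of hypercharge squared are $13$, $8$ and $11$. At zero hypercharge the equilibrium density is therefore $\frac12(13-\frac{64}{11})\mu T^2=\frac{79}{22}\mu T^2$. This gives $\chi=0.0358$, and further conserved charges can only lower it. For the conversion by sphalerons we use $Y_B=\frac{28}{79}Y$ \cite{HT}.

The gravitino collision term of \cite{PS}, without its positive gaugino mass terms, is
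\begin{equation}
\frac{3\zeta(3)T^6}{16\pi^3M_p^2}\sum_{i=1}^3c_ig_i^2\ln\frac{k_i}{g_i},
\end{equation}
with $c_i=(11,27,72)$ and $k_i=(1.266,1.312,1.271)$. For the unified couplings $g_i=(0.56,0.72,0.72)$ it gives $C\simeq2.3\times10^{-3}$, and it depends only weakly on the scale. We take $C=2\times10^{-3}$. Eq.~(\ref{main2}) then becomes
\begin{equation}\label{num}
|Y_B|\le460\,n\,\varepsilon^4\,\frac{M_p^2}{M_*^2}\,Y_{3/2}.
\end{equation}

The gravitino limit adopted in \cite{DKKMS} is $Y_{3/2}<4\times10^{-12}$. It applies to a heavy gravitino which decays into a stable superpartner of mass $100$ GeV. The observed value of $Y_B$ requires
\begin{equation}\label{Mstar}
M_*\le4.6\,\sqrt n\;\varepsilon^2M_p\left(\frac{Y_{3/2}}{4\times10^{-12}}\right)^{1/2}.
\end{equation}
For $M_*=M_p$, the ratio $H/T$ must therefore exceed $0.46$ at some time if $n=1$, and $0.39$ if $n=2$. A weakly coupled plasma equilibrates at a rate of order $\alpha^2T$, up to logarithms and multiplicities, with $\alpha\simeq1/25$. It cannot remain thermal during such an expansion. So the gravitino-safe region of \cite{DKKMS}, taken with a Planck-scale cutoff, lies outside the thermal regime which the mechanism assumes. Neither anisotropy nor entropy production brings it back. For $\varepsilon=10^{-2}$, Eq.~(\ref{Mstar}) gives $M_*\lesssim1.1\sqrt n\times10^{15}$ GeV.

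In the shear dominated radiation era of \cite{FMM}, the curvature comes only from the anomaly. We may then use $r_1=0$ and $r_2=3\beta h^2T_m^2$ in Eq.~(\ref{master}), and with Eq.~(\ref{Upow}) we get
\begin{equation}\label{anom}
|Y_B|\le2\times10^3\,n\,\beta\,\varepsilon^2\,\frac{T_m^2}{M_*^2}\,Y_{3/2}.
\end{equation}
For the values $n=2$ and $\beta=0.1$ used there, and the same gravitino limit, this requires $M_*\le4.3\,\varepsilon T_m$. For $\varepsilon\le0.2$ the scale $M_*$ must lie below the highest temperature of the plasma, whatever the origin of the shear.

\section{Conclusion}
We have studied the interaction (\ref{int}) in Bianchi types I--VIII, for one relaxing charge and to first order in $M_*^{-2}$, without assuming sudden decoupling. Our results are as follows.
\begin{enumerate}
\item
For the interacting perfect fluids of \cite{SH}, anisotropy leaves the source per e-fold unchanged and only reduces the washout. It enhances the asymmetry whenever the FRW asymmetry keeps one sign, and the enhancement saturates at $Y_\infty$, Eq.~(\ref{comp}).
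\item
When the curvature comes from the plasma alone, the optimal bound (\ref{ceil}) depends on the cosmological history only through the highest temperature. It holds in the presence of shear viscosity and other traceless stresses.
\item
For dimension five violation of $B-L$, the asymmetry is given by Eq.~(\ref{closed}). A shear at the percent level can double it or, when a stiff fluid is present, cancel it. So the asymmetry of an anisotropic universe is not always larger than the FRW one.
\item
For arbitrary matter obeying (\ref{hyp}), the baryon yield is bounded by the gravitino yield through Eqs.~(\ref{main}) and (\ref{main2}). The first bound has the optimal constant and the second has the optimal power of $H/T$.
\item
In a thermal supersymmetric plasma subject to the standard gravitino limit, no anisotropy, equation of state or reheating history in this class allows a Planck-scale cutoff. Lower cutoffs satisfying Eq.~(\ref{Mstar}), and models in which the gravitino limit does not apply, are not excluded.
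\end{enumerate}

\end{document}
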